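\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rarrow}{\xrightarrow{\,r\,}}
\newcommand{\canarrow}{\xrightarrow{\rm can}}
\newcommand{\ordarrow}{\xrightarrow{\rm ord}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfg}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\title{The Erd\H{o}s--Rado theorem in random graphs and hypergraphs}
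\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and Rado showed that however the edges of a large complete $k$-uniform hypergraph ($k$-graph) are coloured, with any number of colours, a given $k$-graph $H$ appears with one of a few canonical colour patterns. We prove that for every $H$ with at least two edges, the random $k$-graph $\bfg^{(k)}(n,p)$ has this property with probability $1-\exp(-\Omega(pn^k))$ once $p\geq Cn^{-1/m_k(H)}$. This removes the list constraints from a theorem of Alvarado, Kohayakawa, Morris and Mota, confirms their conjecture for graphs, and extends a theorem of Kam\v{c}ev and Schacht from complete graphs to all graphs and hypergraphs. It determines the canonical Ramsey threshold for every graph other than star forests and the triangle, and for complete $k$-graphs on at least $k+2$ vertices. The proof also gives the asymptotically optimal number of canonical copies.
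\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graphs are the simplest setting for our results, so we describe them first. Write $G\rarrow H$ if each $r$-colouring of $E(G)$ has a monochromatic copy of $H$. By Ramsey's theorem~\cite{R30}, $K_n\rarrow H$ for all large $n$. With an unlimited palette, monochromatic copies are easy to avoid. One may give all edges different colours, so that every copy of $H$ is \emph{rainbow}, or one may give the edge $ij$ the colour $\min\{i,j\}$. Erd\H{o}s and Rado~\cite{ER50} discovered that there are essentially no other ways to do it. We use the formulation of Alvarado, Kohayakawa, Morris and Mota~\cite{AKMM}.

\begin{definition}[The canonical Ramsey property]\label{def:can}
Let $\sigma$ be an ordering of the vertices of a graph $H$. A colouring of $E(H)$ is \emph{lexicographic} with respect to $\sigma$ if two edges share a colour exactly when they share their $\sigma$-first endpoint. It is \emph{canonical} with respect to $\sigma$ if it is monochromatic, rainbow or lexicographic with respect to $\sigma$. We write $G\canarrow H$ if, for all $\chi\colon E(G)\to\NN$ and all $\sigma$, some copy of $H$ in $G$ is coloured canonically with respect to $\sigma$.
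\end{definition}

In this language, the Erd\H{o}s--Rado theorem gives $K_n\canarrow H$ for all large $n$.

\subsection{Sparse Ramsey theory and random graphs}

For a fixed number of colours, it is known how sparse a random graph can be and remain Ramsey. The answer involves the case $k=2$ of the following parameter.

\begin{definition}[Maximum $k$-density]
For a $k$-uniform hypergraph, or \emph{$k$-graph}, $H$ with at least two edges, let
\[
m_k(H):=\max\left\{\frac{e(F)-1}{v(F)-k}:F\subseteq H,\ v(F)>k\right\}.
\]
\end{definition}

Let $\bfg^{(k)}(n,p)$ be the binomial random $k$-graph on $[n]$, and let $\bfg(n,p)=\bfg^{(2)}(n,p)$. We call $\hat p$ the \emph{threshold} for an increasing property if the probability of the property tends to $0$ for $p=o(\hat p)$ and to $1$ for $p=\omega(\hat p)$. An event whose probability tends to $1$ holds \emph{asymptotically almost surely} (a.a.s.).

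\begin{theorem}[R\"odl and Ruci\'nski~\cite{RR93,RR95}]\label{thm:RR}
If $r\geq2$ and the graph $H$ is not a star forest, then the threshold for $\bfg(n,p)\rarrow H$ is $n^{-1/m_2(H)}$.
\end{theorem}

\subsection{Canonical Ramsey properties of random graphs}

It was conjectured in~\cite{AKMM} that $p=\omega(n^{-1/m_2(H)})$ also suffices for $\bfg(n,p)\canarrow H$ to hold a.a.s. The main theorem of that paper proves this under a restriction: each edge of $K_n$ receives a list of boundedly many colours before the random graph is drawn, and only colourings from these lists are considered. We prove the conjecture in full.

\begin{theorem}\label{thm:graphs}
For every graph $H$ with at least two edges there are $C,c>0$ such that, whenever $Cn^{-1/m_2(H)}\leq p\leq1$,
\[
\Pr\big[\bfg(n,p)\canarrow H\big]\geq1-\exp(-cpn^2).
\]
If $H$ has no isolated vertices and is neither a star forest nor a triangle, then the threshold for $\bfg(n,p)\canarrow H$ is $n^{-1/m_2(H)}$.
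\end{theorem}

The second statement does need exceptions. For example, every coloured triangle is canonical, and every large coloured star contains a monochromatic or rainbow star of any given size.

\subsection{An application for cycles}

The list theorem was used in~\cite{AKMM2} to show that a.a.s.\ $\bfg(n,p)\canarrow C_\ell$ for even $\ell$ and $p=\omega(n^{-(\ell-2)/(\ell-1)}\log n)$. Our results remove both the logarithm and the parity condition.

\begin{corollary}\label{cor:cycles}
For every $\ell\geq4$, the threshold for $\bfg(n,p)\canarrow C_\ell$ is $n^{-(\ell-2)/(\ell-1)}$. Moreover, some graph $G$ of girth $\ell$ satisfies $G\canarrow C_\ell$.
\end{corollary}

\subsection{Hypergraphs}

In uniformity $k$, each set $S\subseteq[k]$ gives a canonical pattern. For a $k$-set $e=\{v_1<\dots<v_k\}$ in an ordered set, put $\pi_S(e):=\{v_i:i\in S\}$.

\begin{definition}[Canonical copies]\label{def:ord}
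A colouring $\chi$ of the edges of a $k$-graph with ordered vertex set is \emph{$S$-canonical} if, for all edges $e$ and $f$,
\[
\chi(e)=\chi(f)\iff\pi_S(e)=\pi_S(f).
\]
Let $G$ be a $k$-graph on $[n]$ with an edge colouring $\chi$, and let $\sigma$ be an ordering of $V(H)$. An \emph{$S$-canonical copy of $(H,\sigma)$} is an order-preserving embedding $\varphi$ of $H$ into $G$ for which $e\mapsto\chi(\varphi(e))$ is $S$-canonical. We write $G\ordarrow H$ if for every $\chi\colon E(G)\to\NN$ there is a set $S\subseteq[k]$ such that $G$ contains an $S$-canonical copy of $(H,\sigma)$ for every $\sigma$.
\end{definition}

Thus $S=\emptyset$ means monochromatic and $S=[k]$ means rainbow. As we explain in Section~\ref{sec:alts}, this property implies both versions of the canonical Ramsey property studied in~\cite{AKMM,KS}. The hypergraph theorem of~\cite{AKMM} again requires bounded lists fixed in advance. Our main result shows that they can be dropped.

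\begin{theorem}\label{thm:main}
For every $k\geq2$ and every $k$-graph $H$ with at least two edges there are $C,c>0$ such that, whenever $Cn^{-1/m_k(H)}\leq p\leq1$,
\[
\Pr\big[\bfg^{(k)}(n,p)\ordarrow H\big]\geq1-\exp(-cpn^k).
\]
\end{theorem}

For $p\leq1/2$ the probability bound is optimal up to the value of $c$, since $\bfg^{(k)}(n,p)$ is empty with probability at least $\exp(-pn^k)$.

For a fixed number of colours, the analogous $1$-statement is due to Friedgut, R\"odl and Schacht~\cite{FRS} and to Conlon and Gowers~\cite{CG}. A matching $0$-statement holds for cliques~\cite{NPSS} and many other $k$-graphs~\cite{BHH}, but not for all~\cite{GNPSST}. The general case is open even for two colours, and we do not determine the canonical threshold for every $k$-graph. We do obtain the following.

\begin{corollary}\label{cor:threshold}
Let $k\geq3$. The threshold for $\bfg^{(k)}(n,p)\ordarrow H$ is $n^{-1/m_k(H)}$ if $H=K^{(k)}_m$ with $m\geq k+2$. The same is true if $H$ has three pairwise disjoint edges and its two-colour Ramsey threshold is $n^{-1/m_k(H)}$.
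\end{corollary}

\subsection{Robustness and counting}

Theorem~\ref{thm:main} survives the deletion of edges, and the complete host may be replaced by any host that is rich in cliques.

\begin{theorem}\label{thm:robust}
For every $k$-graph $H$ with at least two edges there is $R\in\NN$ such that for every $\alpha\in(0,1)$ there are $C,c>0$ with the following property. Let $\Gamma$ be a $k$-graph on $[n]$ with at least $\alpha n^R$ copies of $K^{(k)}_R$, and let $Cn^{-1/m_k(H)}\leq p\leq1$. With probability at least $1-\exp(-cpn^k)$, every $G$ obtained from $\Gamma\cap\bfg^{(k)}(n,p)$ by deleting at most $cpn^k$ edges satisfies $G\ordarrow H$.
\end{theorem}

Here the range of $p$ is optimal for every $H$ (Remark~\ref{rem:sharp}). Locally dense graphs satisfy the hypothesis on $\Gamma$ by \cite[Lemma~2]{RR95}, so the lists can also be dropped from the result of~\cite{AKMM} on locally dense hosts. Another consequence is the existence of locally sparse canonical Ramsey hypergraphs.

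\begin{corollary}\label{cor:sparse}
For every $k$-graph $H$ with at least two edges and every $L\in\NN$, there is a $k$-graph $G$ with $G\ordarrow H$ such that $m_k(F)\leq m_k(H)$ for all $F\subseteq G$ with $e(F)\geq2$ and $v(F)\leq L$.
\end{corollary}

All these results come from a counting theorem that applies to arbitrary colour patterns. A \emph{rule} for $H$ assigns to each injection $\varphi\colon V(H)\to[n]$ a family $\cP(\varphi)$ of partitions of $E(H)$. Given an edge colouring $\chi$ of a $k$-graph $G$ on $[n]$, count the embeddings $\varphi$ of $H$ into $G$ for which the colour classes of $e\mapsto\chi(\varphi(e))$ form a partition in $\cP(\varphi)$. Let $Z_\cP(G)$ be the minimum of this count over all $\chi\colon E(G)\to\NN$.

\begin{theorem}\label{thm:count}
For every $k$-graph $H$ with at least two edges there are $C,c>0$ with the following property. Let $\Gamma$ be a $k$-graph on $[n]$ with $n\geq v(H)$, let $\cP$ be a rule for $H$, let $\eps\in(0,1)$, and let $C\eps^{-8}n^{-1/m_k(H)}\leq p\leq1$. With probability at least $1-\exp(-c\eps^2pn^k)$, every $G$ obtained from $\Gamma\cap\bfg^{(k)}(n,p)$ by deleting at most $c\eps^2pn^k$ edges satisfies
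\[
Z_\cP(G)\geq p^{e(H)}\big(Z_\cP(\Gamma)-\eps n^{v(H)}\big).
\]
\end{theorem}

This bound is asymptotically tight (Remark~\ref{rem:sharp}). In particular, for $p=\omega(n^{-1/m_k(H)})$, the least possible proportion of canonical copies is a.a.s.\ the same in $\bfg^{(k)}(n,p)$ as in $K^{(k)}_n$, up to $o(1)$.

\subsection{Alternative definitions for the canonical Ramsey property}\label{sec:alts}

Kam\v{c}ev and Schacht~\cite{KS} fix one ordering $\sigma$ and ask for an $S$-canonical copy of $(H,\sigma)$ for some $S$. This clearly follows from $G\ordarrow H$.

In~\cite{AKMM}, embeddings need not preserve order, but the choice of $S$ is restricted. Let $\iota(S):=\{k+1-i:i\in S\}$. For every $\sigma$, and every family $\cT$ containing one member of each pair $\{S,\iota(S)\}$, one asks for a copy of $H$ whose colouring is $S$-canonical with respect to $\sigma$ for some $S\in\cT$. This also follows from $G\ordarrow H$. Indeed, let $S$ be as in Definition~\ref{def:ord}. If $S\in\cT$, take the copy of $(H,\sigma)$. Otherwise $\iota(S)\in\cT$, and the copy given for the reverse of $\sigma$ is $\iota(S)$-canonical with respect to $\sigma$. Taking $k=2$ and $\cT=\{\emptyset,\{1\},\{1,2\}\}$, we see that
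\begin{equation}\label{eq:implies}
G\ordarrow H\quad\Longrightarrow\quad G\canarrow H.
\end{equation}

\subsection{Related work}

Besides~\cite{AKMM,AKMM2}, the closest result is that of Kam\v{c}ev and Schacht~\cite{KS}, who determined the canonical threshold for the complete graphs $K_m$ with $m\geq4$. Their method also gives a weaker conclusion for strictly balanced graphs. We know of no earlier theorem for unrestricted colourings at the density $n^{-1/m_k(H)}$ that covers all graphs, or that covers cliques when $k\geq3$.

In the integers, sparse canonical theorems were proved for progressions by Alvarado, Kohayakawa, Morris, Mota and Ortega~\cite{AKMMO}, and for partition-regular systems by Lou, Wang, Wu and Yan~\cite{LWWY}. Both papers reach a bounded palette by merging small colour classes. Our proof also merges classes, but it merges all of them, at random.

For a \emph{fixed} number of colours, asymptotically exact counts were transferred to random sets by Conlon and Gowers~\cite{CG} in the strictly balanced case. Allen, B\"ottcher, Lada and Mergoni Cecchelli~\cite{ABLM} recently removed that restriction, obtained optimal failure probabilities, and gave a second proof of the upper bound in~\cite{AKMMO}. Our Lemma~\ref{lem:bounded} is a statement of this kind, and we do not claim its qualitative content as new. We give a short independent proof with polynomial bounds. It adapts the block-by-block sampling argument of Goldreich, Goldwasser and Ron~\cite{GGR}, which Barak, Hardt, Holenstein and Steurer~\cite{BHHS} developed into a subsampling theorem for constraint satisfaction problems. We run that argument under the degree conditions of the container method~\cite{BMS,ST}.

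\subsection{Organisation and conventions}

Section~\ref{sec:prelims} contains the tools. In Section~\ref{sec:outline} we sketch the argument and state an abstract result, Theorem~\ref{thm:abstract}, which is proved in Section~\ref{sec:proof}. The results above are deduced from it in Section~\ref{sec:hyper}. Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm.

\section{Preliminaries}\label{sec:prelims}

For a finite set $V$, let $V_p$ be the random subset containing each element independently with probability $p$.

\subsection{Probabilistic inequalities}

We need two standard estimates, and include their short derivations.

\begin{lemma}\label{lem:max}
Let $U$ be a finite set, let $p\in(0,1]$, and put $\nu_v:=p^{-1}\one[v\in U_p]$. If $\cY\subseteq[0,\infty)^U$ is finite and nonempty, and $\|y\|\leq\rho$ for all $y\in\cY$, then
\[
\EE\max_{y\in\cY}\sum_{v\in U}(1-\nu_v)y_v\leq\rho\sqrt{\frac{2\log|\cY|}{p}}.
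\]
\end{lemma}

\begin{proof}
We have $\EE\nu_v=1$ and $\EE\nu_v^2=1/p$. Since $e^{-z}\leq1-z+z^2/2$ for $z\geq0$, every $\lambda>0$ satisfies
\[
\EE e^{\lambda(1-\nu_v)y_v}\leq e^{\lambda y_v}\left(1-\lambda y_v+\frac{\lambda^2y_v^2}{2p}\right)\leq e^{\lambda^2y_v^2/(2p)}.
\]
Let $\xi$ be the maximum in the statement. Jensen's inequality and independence give $e^{\lambda\EE\xi}\leq\EE e^{\lambda\xi}\leq|\cY|e^{\lambda^2\rho^2/(2p)}$. Take logarithms, divide by $\lambda$, and take the infimum over $\lambda$.
\end{proof}

For $X\subseteq V$ and a nonempty family $\cB\subseteq2^V$, the \emph{convex distance} is
\[
d(X,\cB):=\sup\Big\{\min_{Y\in\cB}\sum_{v\in X\triangle Y}a_v\;:\;a\in[0,\infty)^V,\ \|a\|\leq1\Big\}.
\]

\begin{theorem}[Talagrand~{\cite[Theorem~4.1.1]{T95}}]\label{thm:tal}
If $X=V_p$ and $\Pr[X\in\cB]>0$, then $\EE\exp\big(d(X,\cB)^2/4\big)\leq1/\Pr[X\in\cB]$.
\end{theorem}

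\begin{lemma}\label{lem:tail}
Suppose that $f\colon2^V\to\mathbb R$ and $b\colon2^V\to[0,\infty)^V$ satisfy
\[
f(X)\leq f(Y)+\sum_{v\in X\setminus Y}b_v(X)\qquad\text{for all }X,Y\subseteq V,
\]
and that $\EE\|b(V_p)\|^2\leq\beta^2$ with $\beta>0$. Then, for every $u>0$,
\[
\Pr\big[f(V_p)\leq\EE f(V_p)-u\big]\leq\exp\big(-u^2/(4\beta^2)\big).
\]
\end{lemma}

\begin{proof}
Let $X=V_p$ and $\cB:=\{Y:f(Y)\leq\EE f(X)-u\}$. We may assume that $\Pr[X\in\cB]>0$. The hypothesis gives $f(X)-\EE f(X)+u\leq\|b(X)\|\,d(X,\cB)$. Taking expectations and applying Cauchy--Schwarz, we get $u^2\leq\beta^2\,\EE\,d(X,\cB)^2$. By Jensen's inequality and Theorem~\ref{thm:tal}, $\EE\,d(X,\cB)^2\leq4\log(1/\Pr[X\in\cB])$.
\end{proof}

\subsection{Evenly distributed hypergraphs}

Our auxiliary hypergraphs may have repeated edges, which are treated as distinct and counted with multiplicity. Let $\Delta_j(\cH)$ be the largest number of edges of $\cH$ containing a common set of $j$ vertices, and let $\cH[X]$ be the hypergraph induced on $X$.

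\begin{definition}[$(D,q)$-bounded hypergraphs]
Let $D\geq1$ and $q\in(0,1]$. An $s$-uniform hypergraph $\cH$ with at least one edge is \emph{$(D,q)$-bounded} if $\Delta_j(\cH)\leq Dq^{j-1}e(\cH)/v(\cH)$ for all $j\in[s]$.
\end{definition}

\begin{lemma}\label{lem:overlap}
Let $\cH$ be $s$-uniform and $(D,q)$-bounded, and put $\Delta:=De(\cH)/v(\cH)$. For every vertex $v$ and every $\tau\in[q,1]$,
\begin{equation}\label{eq:overlap1}
\sum_{A,B\ni v}\tau^{1-|A\cap B|}\leq2^{s-1}\Delta^2
\end{equation}
and
\begin{equation}\label{eq:overlap2}
\sum_{\substack{A,B\ni v\\|A\cap B|\geq2}}\tau^{1-|A\cap B|}\leq2^{s-1}\frac q\tau\,\Delta^2,
\end{equation}
where the sums run over ordered pairs of edges and $A=B$ is allowed.
\end{lemma}

\begin{proof}
Consider the pairs with $|A\cap B|=j$. There are at most $\Delta$ choices for $A$, then $\binom{s-1}{j-1}$ choices for $A\cap B$, and then at most $q^{j-1}\Delta$ choices for $B$. These pairs therefore contribute at most $\binom{s-1}{j-1}(q/\tau)^{j-1}\Delta^2$. Sum over $j$ and use $q/\tau\leq1$.
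\end{proof}

\section{Outline of the proof}\label{sec:outline}

Take any colouring of the random hypergraph, and send each colour independently to a random element of $[r]$. A given copy of $H$ changes its colour pattern with probability $O(1/r)$. So allowing more than $r$ colours can lower the minimum proportion of canonical copies by at most $O(1/r)$.

This is useful only if the proportion that we can guarantee for $r$-colourings is much larger than $1/r$. The usual container argument gives a proportion that deteriorates as $r$ grows. In the complete hypergraph, however, the Erd\H{o}s--Rado theorem gives a proportion independent of $r$. Our aim is therefore to transfer the dense count with only a small additive loss.

We split the possible edges into blocks so that almost every copy of $H$ meets each block at most once, and we sparsify one block at a time. Once the colours outside a block are known, the best colour for each edge in the block can be chosen separately. The cost of each choice is well estimated from a small random sample of the edges outside the block. This sample has so few colourings that we can afford a union bound over them. We conclude that the expected minimum count hardly drops at any step, and Talagrand's inequality then supplies the probability bound.

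Only the distribution of the copies matters, so we work abstractly. A \emph{rule} on a hypergraph $\cH$ assigns to each edge $A$ a family $\cP(A)$ of partitions of $A$. For $X\subseteq V(\cH)$ and $\chi\colon X\to\NN$, an edge $A$ is \emph{good} under $\chi$ if $A\subseteq X$ and the partition of $A$ into colour classes belongs to $\cP(A)$. Let $Z(X,\chi)$ be the number of good edges, and put
\[
Z(X):=\min_{\chi\colon X\to\NN}Z(X,\chi),\qquad Z_r(X):=\min_{\chi\colon X\to[r]}Z(X,\chi).
\]

\begin{theorem}[Transference with an unlimited palette]\label{thm:abstract}
Let $s\geq2$ and $D\geq1$, and put $C:=(20\cdot2^ss^2D)^4$ and $c:=(2^{s+5}D^2)^{-1}$. Let $\cH$ be an $s$-uniform $(D,q)$-bounded hypergraph on $V$, equipped with a rule. Let $\eps\in(0,1)$ and $C\eps^{-8}q\leq p\leq1$. With probability at least $1-\exp(-c\eps^2p|V|)$, every $X'\subseteq V_p$ with $|V_p\setminus X'|\leq c\eps^2p|V|$ satisfies
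\[
Z(X')\geq p^s\big(Z(V)-\eps\,e(\cH)\big).
\]
\end{theorem}

\section{Proof}\label{sec:proof}

Throughout this section, $\cH$ and its rule are as in Theorem~\ref{thm:abstract}, and
\[
N:=|V|,\qquad M:=e(\cH),\qquad\Delta:=DM/N.
\]

\subsection{Merging colours}

\begin{lemma}\label{lem:merge}
For all $r\geq1$ and $X\subseteq V$, we have $Z(X)\geq Z_r(X)-\binom s2e(\cH[X])/r$.
\end{lemma}

\begin{proof}
Let $\chi$ attain $Z(X)$, and let $g\colon\chi(X)\to[r]$ be a uniformly random function. An edge $A\subseteq X$ carries at most $s$ colours, so $g$ is injective on $\chi(A)$ with probability at least $1-\binom s2/r$. When it is, $\chi$ and $g\circ\chi$ induce the same partition of $A$. Hence
\[
Z_r(X)\leq\EE Z(X,g\circ\chi)\leq Z(X,\chi)+\binom s2\frac{e(\cH[X])}r.\qedhere
\]
\end{proof}

\subsection{Transference for a bounded palette}

\begin{lemma}\label{lem:bounded}
For all $r\geq2$ and $q\leq p\leq1$,
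\[
\EE\big[p^{-s}Z_r(V_p)\big]\geq Z_r(V)-\left(\frac1r\binom s2+2^sDr\Big(\frac qp\Big)^{1/4}\right)M.
\]
\end{lemma}

\begin{proof}
Let $X=V_p$. Put $\tau:=\sqrt{pq}$ and $\theta:=\sqrt{q/p}$, so that $q\leq\tau\leq p$ and $q/\tau=\tau/p=\theta$.

\smallskip
\noindent\emph{Step 1: interpolating between $V$ and $X$.}
If the vertices are placed independently and uniformly into $r$ blocks, then a given edge has two vertices in one block with probability at most $\binom s2/r$. So we can fix a partition $V=V_1\cup\dots\cup V_r$, with empty blocks allowed, such that all but at most $\binom s2M/r$ edges meet every block at most once. Let $\cH'$ consist of the edges that meet every block at most once.

For $0\leq i\leq r$, let $p_i(u):=p$ if $u\in V_1\cup\dots\cup V_i$, and $p_i(u):=1$ otherwise. Put
\[
X_i:=X\cup V_{i+1}\cup\dots\cup V_r.
\]
Then $X_i$ contains each $u\in V$ independently with probability $p_i(u)$. Define
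\begin{equation}\label{eq:W}
W_i:=\min_{\chi\colon X_i\to[r]}\ \sum_{\substack{A\in\cH'\\A\text{ good under }\chi}}\ \prod_{u\in A}\frac1{p_i(u)}.
\end{equation}
Since $X_0=V$ and $X_r=X$, we have
\begin{equation}\label{eq:ends}
W_0\geq Z_r(V)-\binom s2\frac Mr\qquad\text{and}\qquad W_r\leq p^{-s}Z_r(X).
\end{equation}
We shall prove that, for each $i\in[r]$,
\begin{equation}\label{eq:step}
\EE[W_{i-1}-W_i]\leq\Delta\sqrt{2^s\theta}\,\Big(|V_i|\sqrt{2r}+\sqrt{N|V_i|\log r}\Big).
\end{equation}
As $\sum_i|V_i|=N$ and $\sum_i\sqrt{|V_i|}\leq\sqrt{rN}$, summing \eqref{eq:step} over $i$ gives
\[
\EE[W_0-W_r]\leq DM\sqrt{2^s\theta}\,\big(\sqrt{2r}+\sqrt{r\log r}\big)\leq2^{s/2+1}DMr\sqrt\theta\leq2^sDMr(q/p)^{1/4}.
\]
Together with \eqref{eq:ends}, this yields the lemma. It remains to prove \eqref{eq:step}.

\smallskip
\noindent\emph{Step 2: recolouring one block.}
Fix $i$, and write $U:=V_i$ and $Y:=X_i\setminus U$. Then $X_{i-1}=Y\cup U$ and $X_i=Y\cup(X\cap U)$. The functions $p_{i-1}$ and $p_i$ agree outside $U$. For $v\in U$, put $\nu_v:=p^{-1}\one[v\in X]$.

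Let $v\in U$ and $a\in[r]$, and let $\psi$ be an $r$-colouring of a subset of $V\setminus U$. We write $\cG(v,a,\psi)$ for the family of edges of $\cH'$ that contain $v$ and are good under the extension of $\psi$ by $v\mapsto a$.

Let $\chi$ attain the minimum defining $W_i$, with ties broken in a fixed way, so that $\chi$ is a function of $X$. For every $v\in U$, whether or not $v\in X$, define
\[
w(v,a):=\sum_{A\in\cG(v,a,\chi|_Y)}\ \prod_{u\in A\setminus\{v\}}\frac1{p_i(u)},\qquad w(v):=\min_{a\in[r]}w(v,a).
\]
Let $w_0$ be the contribution to \eqref{eq:W}, under $\chi$, of the edges disjoint from $U$. Every edge of $\cH'$ meets $U$ at most once, so
\[
W_i=w_0+\frac1p\sum_{v\in X\cap U}w(v,\chi(v))\geq w_0+\sum_{v\in U}\nu_vw(v).
\]
Now colour $X_{i-1}$ by keeping $\chi$ on $Y$ and giving each $v\in U$ a colour $a$ that minimises $w(v,a)$. This shows that $W_{i-1}\leq w_0+\sum_{v\in U}w(v)$. Therefore
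\begin{equation}\label{eq:diff}
W_{i-1}-W_i\leq\sum_{v\in U}(1-\nu_v)w(v).
\end{equation}
Although $\EE\nu_v=1$, the right-hand side need not have mean zero, because $w$ depends on $X\cap U$ through $\chi$. The next two steps deal with this dependence.

\smallskip
\noindent\emph{Step 3: estimating $w$ from a sample.}
Using fresh randomness, form $T\subseteq Y$ by keeping each $u\in Y$ independently with probability $\tau/p_i(u)\leq1$. Then $T$ has the distribution of $(V\setminus U)_\tau$, and the pair $(Y,T)$ is independent of $X\cap U$. For each $\psi\colon T\to[r]$, define
\[
w_\psi(v,a):=\tau^{1-s}|\cG(v,a,\psi)|,\qquad w_\psi(v):=\min_{a\in[r]}w_\psi(v,a).
\]
Let $\psi^*:=\chi|_T$. Condition on $X$, which fixes $Y$, $\chi$ and $w$. The family $\cG(v,a,\psi^*)$ consists of those $A\in\cG(v,a,\chi|_Y)$ with $A\setminus\{v\}\subseteq T$. Hence
\[
\EE[w_{\psi^*}(v,a)\mid X]=w(v,a).
\]
The events $A\setminus\{v\}\subseteq T$ and $B\setminus\{v\}\subseteq T$ are conditionally independent when $A\cap B=\{v\}$. For the other pairs, we bound the covariance by the probability that both events hold. Since $|(A\cup B)\setminus\{v\}|=2(s-1)+1-|A\cap B|$, this gives
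\[
\operatorname{Var}[w_{\psi^*}(v,a)\mid X]\leq Q_v:=\sum_{\substack{A,B\in\cH',\ v\in A\cap B\\|A\cap B|\geq2}}\tau^{1-|A\cap B|}\prod_{u\in(A\cup B)\setminus\{v\}}\frac{\one[u\in Y]}{p_i(u)}.
\]
Each product has mean $1$, so $\EE Q_v\leq2^{s-1}\theta\Delta^2$ by \eqref{eq:overlap2}. Moreover,
\[
|w(v)-w_{\psi^*}(v)|^2\leq\sum_{a\in[r]}|w(v,a)-w_{\psi^*}(v,a)|^2,
\]
and hence $\EE\big[\,|w(v)-w_{\psi^*}(v)|\mid X\big]\leq\sqrt{rQ_v}$. The variable $Q_v$ does not involve $\chi$: it is a function of $Y$ alone, and so is independent of $\nu_v$. As $\EE|1-\nu_v|\leq2$, we obtain
\begin{equation}\label{eq:approx}
\EE\sum_{v\in U}(1-\nu_v)\big(w(v)-w_{\psi^*}(v)\big)\leq\sum_{v\in U}2\sqrt{r\,\EE Q_v}\leq\Delta\sqrt{2^s\theta}\,|U|\sqrt{2r}.
\end{equation}

\smallskip
\noindent\emph{Step 4: a union bound over the colourings of the sample.}
Now condition on $T$ instead. The at most $r^{|T|}$ vectors $(w_\psi(v))_{v\in U}$, for $\psi\colon T\to[r]$, are then fixed, while $X\cap U$ still has the distribution of $U_p$. These vectors satisfy
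\[
0\leq w_\psi(v)\leq z_v:=\tau^{1-s}\big|\{A\in\cH':v\in A,\ A\setminus\{v\}\subseteq T\}\big|.
\]
Lemma~\ref{lem:max} therefore gives
\[
\EE\Big[\max_{\psi\colon T\to[r]}\sum_{v\in U}(1-\nu_v)w_\psi(v)\Bigm|T\Big]\leq\|z\|\sqrt{\frac{2|T|\log r}p}.
\]
We have $\EE|T|\leq\tau N$, and $\EE z_v^2\leq2^{s-1}\Delta^2$ by \eqref{eq:overlap1}. Since $\psi^*$ is one of the colourings in the maximum, Cauchy--Schwarz yields
\begin{equation}\label{eq:union}
\EE\sum_{v\in U}(1-\nu_v)w_{\psi^*}(v)\leq\sqrt{|U|2^{s-1}\Delta^2}\sqrt{\frac{2\tau N\log r}p}=\Delta\sqrt{2^s\theta}\sqrt{N|U|\log r}.
\end{equation}
Adding \eqref{eq:approx} and \eqref{eq:union} and using \eqref{eq:diff}, we arrive at \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Take $r:=\lceil4s^2/\eps\rceil\leq5s^2/\eps$. Then $2\binom s2/r\leq\eps/4$, and the choice of $C$ gives $q\leq p$ and $2^sDr(q/p)^{1/4}\leq\eps/4$. Since $\EE\,e(\cH[V_p])=p^sM$ and $Z_r(V)\geq Z(V)$, Lemmas~\ref{lem:merge} and~\ref{lem:bounded} imply that
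\begin{equation}\label{eq:mean}
\EE\big[p^{-s}Z(V_p)\big]\geq Z(V)-\eps M/2.
\end{equation}

For $X\subseteq V$ and $v\in V$, let $b_v(X):=p^{-s}|\{A\in\cH:v\in A\subseteq X\}|$. By \eqref{eq:overlap1} with $\tau=p$,
\[
\EE\|b(V_p)\|^2=\sum_{v\in V}\sum_{A,B\ni v}p^{-|A\cap B|}\leq\frac{2^{s-1}N\Delta^2}p=\frac{M^2}{64cpN}=:\beta^2.
\]
For any $X,Y\subseteq V$ we have
\begin{equation}\label{eq:lip}
p^{-s}Z(X)\leq p^{-s}Z(Y)+\sum_{v\in X\setminus Y}b_v(X).
\end{equation}
To see this, colour $X\cap Y$ as in an optimal colouring of $Y$, and colour $X\setminus Y$ arbitrarily. A good edge in $X$ is then either good in $Y$ or contains a vertex of $X\setminus Y$.

Put $t:=c\eps^2pN$ and
\[
f(X):=\min\big\{p^{-s}Z(X\setminus J):J\subseteq V,\ |J|\leq t\big\}.
\]
Applying \eqref{eq:lip} with $Y=X\setminus J$, and then Cauchy--Schwarz, gives $f(X)\geq p^{-s}Z(X)-\sqrt t\,\|b(X)\|$. As $\sqrt t\,\beta=\eps M/8$, it follows from \eqref{eq:mean} that
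\[
\EE f(V_p)\geq Z(V)-3\eps M/4.
\]
Next, given $X,Y\subseteq V$, let $J$ attain $f(Y)$ and apply \eqref{eq:lip} to $X\setminus J$ and $Y\setminus J$. Since $b_v(X\setminus J)\leq b_v(X)$, we get $f(X)\leq f(Y)+\sum_{v\in X\setminus Y}b_v(X)$. So Lemma~\ref{lem:tail} applies with $u=\eps M/4$, and
\[
\Pr\big[f(V_p)<Z(V)-\eps M\big]\leq\exp\left(-\frac{\eps^2M^2}{64\beta^2}\right)=\exp(-c\eps^2pN).\qedhere
\]
\end{proof}

\section{Graphs and hypergraphs}\label{sec:hyper}

\subsection{A hypergraph encoding the copies}

The degree calculation below is the usual one; compare \cite[Lemma~4.2]{AKMM}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $h:=v(H)$, $s:=e(H)$, $q:=n^{-1/m_k(H)}$ and $V:=E(K_n^{(k)})$. Let $\cH$ be the $s$-uniform hypergraph on $V$ with one edge $A_\varphi:=\{\varphi(e):e\in E(H)\}$ for each injection $\varphi\colon V(H)\to[n]$. Thus $e(\cH)=(n)_h\leq n^h$, where $(n)_h$ is the falling factorial, and $(n/k)^k\leq|V|\leq n^k$.

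We claim that $\cH$ is $(h^{2h},q)$-bounded. Take a $j$-set $J\subseteq V$ that lies in some $A_\varphi$, and suppose that its members cover $u$ vertices of $[n]$. Then $J$ is the edge set of a copy of a subgraph of $H$. Hence $j-1\leq m_k(H)(u-k)$, which is also true when $j=1$, and so $n^{k-u}\leq q^{j-1}$. To specify an injection $\varphi$ with $J\subseteq A_\varphi$, choose the preimages of these $u$ vertices and then the images of the other vertices of $H$. Since $n\geq h$, we have $(n)_u\geq(n/h)^u$, so the number of such $\varphi$ is at most
\[
h^u(n-u)_{h-u}=h^u\frac{e(\cH)}{(n)_u}\leq h^{2h}n^{-u}e(\cH)\leq h^{2h}q^{j-1}\frac{e(\cH)}{|V|}.
\]
This proves the claim.

If $A_\varphi\subseteq E(\Gamma)$, assign to $A_\varphi$ the images under $\varphi$ of the partitions in $\cP(\varphi)$. Otherwise assign to it the empty family. For this rule, $Z(X)=Z_\cP(\Gamma\cap X)$ for all $X\subseteq V$, where we identify a $k$-graph on $[n]$ with its edge set. The result now follows from Theorem~\ref{thm:abstract}, after dividing the constant $c$ given there by $k^k$.
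\end{proof}

\subsection{Supersaturation for canonical copies}

\begin{theorem}[Erd\H{o}s and Rado~\cite{ER50}]\label{thm:ER}
For all $m\geq k\geq2$ there is $R=R(k,m)\geq m$ such that, for every edge colouring of the complete $k$-graph on $[R]$, there are $m$ vertices on which the colouring is $S$-canonical for some $S\subseteq[k]$.
\end{theorem}

Given an ordering $\sigma$ of $V(H)$, define the \emph{canonical rule} $\cP_\sigma$ as follows. If $\varphi$ preserves order, then $\cP_\sigma(\varphi)$ consists of the partitions of $E(H)$ into the fibres of $\pi_S$, for $S\subseteq[k]$. Otherwise $\cP_\sigma(\varphi)$ is empty. This rule counts exactly the embeddings that are $S$-canonical copies of $(H,\sigma)$ for some $S$. The next lemma is the averaging argument of \cite[Lemma~4.3]{AKMM}.

\begin{lemma}\label{lem:supersat}
Let $R=R(k,v(H))$. If a $k$-graph $\Gamma$ on $[n]$ has at least $\alpha n^R$ copies of $K^{(k)}_R$, then $Z_{\cP_\sigma}(\Gamma)\geq\alpha n^{v(H)}$.
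\end{lemma}

\begin{proof}
Fix a colouring of $E(\Gamma)$. Each copy of $K^{(k)}_R$ contains a canonically coloured clique on $v(H)$ vertices, and each such clique lies in at most $n^{R-v(H)}$ copies of $K^{(k)}_R$. So there are at least $\alpha n^{v(H)}$ such cliques. For each of them, the order-preserving bijection from $V(H)$ to its vertex set is counted by $\cP_\sigma$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Let $H^*$ be the vertex-disjoint union of $v(H)!$ copies of $H$, one for each ordering $\sigma$ of $V(H)$. Choose an ordering $\sigma^*$ of $V(H^*)$ that restricts to $\sigma$ on the copy indexed by $\sigma$. An $S$-canonical copy of $(H^*,\sigma^*)$ contains an $S$-canonical copy of $(H,\sigma)$ for every $\sigma$. Hence $Z_{\cP_{\sigma^*}}(G)>0$ implies $G\ordarrow H$.

We check that $m_k(H^*)=\mu$, where $\mu:=m_k(H)$. Two edges cover at most $2k$ vertices, so $\mu k\geq1$. Let $F\subseteq H^*$ have at least one edge and no isolated vertices, and let $F_1,\dots,F_t$ be its nonempty intersections with the copies of $H$. Then
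\[
e(F)-1=\sum_{i=1}^t\big(e(F_i)-1\big)+t-1\leq\mu\big(v(F)-tk\big)+\mu k(t-1)=\mu\big(v(F)-k\big).
\]
Thus $m_k(H^*)\leq\mu$, and the reverse inequality is clear.

Let $R:=R(k,v(H^*))$. The hypothesis on $\Gamma$ forces $n\geq R\geq v(H^*)$, and Lemma~\ref{lem:supersat} gives $Z_{\cP_{\sigma^*}}(\Gamma)\geq\alpha n^{v(H^*)}$. Now apply Theorem~\ref{thm:count} to $H^*$ and $\cP_{\sigma^*}$ with $\eps=\alpha/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:robust} with $\Gamma=K^{(k)}_n$ and $\alpha=R^{-R}$. After increasing $C$, the inequality $Cn^{-1/m_k(H)}\leq1$ forces $n\geq R$, and then $\binom nR\geq\alpha n^R$.
\end{proof}

Since $m_k(H)\geq1/k$, the condition $p=\omega(n^{-1/m_k(H)})$ implies $pn^k\to\infty$. So Theorem~\ref{thm:main} gives the upper bound on each of the thresholds below. For the lower bounds we compare with two-colourings, as in~\cite{AKMM,KS}.

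\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The first statement follows from Theorem~\ref{thm:main} and \eqref{eq:implies}. For the second, we find an ordering $\sigma$ whose lexicographic colouring has at least three colours. If $H$ contains a path $v_1v_2v_3v_4$, take any ordering with $v_1<v_2<v_3<v_4$. Otherwise $H$ contains a triangle and an edge disjoint from it, and every ordering works. For this $\sigma$, a canonical copy with at most two colours is monochromatic. If $p=o(n^{-1/m_2(H)})$, then by Theorem~\ref{thm:RR} a.a.s.\ some two-colouring of $\bfg(n,p)$ has no monochromatic $H$, and so $\bfg(n,p)\canarrow H$ fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\emptyset\neq S\subseteq[k]$. Three pairwise disjoint edges have three different images under $\pi_S$. In $K^{(k)}_m$, for each $i\in S$, the $i$th vertex of an edge takes $m-k+1\geq3$ values. In both cases, therefore, every $S$-canonical colouring of $H$ has at least three colours. It follows that $G\ordarrow H$ fails whenever $G$ has a two-colouring with no monochromatic $H$. For $p=o(n^{-1/m_k(H)})$, such a colouring of $\bfg^{(k)}(n,p)$ a.a.s.\ exists. For cliques this is a theorem of Nenadov, Person, \v{S}kori\'c and Steger~\cite{NPSS}, and in the other case it is our hypothesis.
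\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sparse} and~\ref{cor:cycles}]
Take $C$ and $c$ from Theorem~\ref{thm:robust} with $\alpha=R^{-R}$. Let $\Gamma=K_n^{(k)}$ and $p=Cn^{-1/m_k(H)}$, with $n$ large. Call a $k$-graph $F$ \emph{forbidden} if $k<v(F)\leq L$ and $e(F)-1>m_k(H)(v(F)-k)$. The expected number of copies of such an $F$ in $\bfg^{(k)}(n,p)$ is at most
\begin{equation}\label{eq:copies}
n^{v(F)}p^{e(F)}=pn^k\cdot n^{v(F)-k}p^{e(F)-1}=o(pn^k).
\end{equation}
By Markov's inequality, a.a.s.\ there are at most $cpn^k$ forbidden subgraphs in total. The conclusion of Theorem~\ref{thm:robust} holds with probability at least $1-e^{-cC}>0$, so for large $n$ some outcome has both properties. Deleting an edge from each forbidden subgraph proves Corollary~\ref{cor:sparse}.

Finally, $m_2(C_\ell)=(\ell-1)/(\ell-2)$ is strictly decreasing in $\ell$. Thus Corollary~\ref{cor:cycles} follows from Theorem~\ref{thm:graphs}, together with \eqref{eq:implies} and Corollary~\ref{cor:sparse} for $L=\ell$.
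\end{proof}

\begin{remark}\label{rem:sharp}\rm
Theorems~\ref{thm:robust} and~\ref{thm:count} are tight in two senses. First, suppose that $p=o(n^{-1/m_k(H)})$ and that $F\subseteq H$ attains $m_k(H)$. Then \eqref{eq:copies} holds for $F$, so a.a.s.\ all copies of $H$ can be destroyed by deleting $o(pn^k)$ edges.

Second, suppose that $p=\omega(n^{-1/m_k(H)})$, and put
\[
\zeta:=n^{-v(H)}Z_\cP(\Gamma)\leq1,\qquad\xi:=p^{-e(H)}n^{-v(H)}Z_\cP\big(\Gamma\cap\bfg^{(k)}(n,p)\big)\geq0.
\]
Restricting an optimal colouring of $\Gamma$ shows that $\EE\xi\leq\zeta$, while Theorem~\ref{thm:count} shows that $\EE\max\{\zeta-\xi,0\}\to0$. Hence $\EE|\xi-\zeta|\to0$, and so $\xi=\zeta+o(1)$ a.a.s.
\end{remark}

\end{document}
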